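# Uniform filling curves are shortest on their Belyi surfaces: a proof by Ptolemy and AM–GM

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, earlier proofs, and what is new

Let $X$ be a closed oriented surface of genus at least 2, and let $\Gamma\subset X$ be a filling multicurve. Regard $\Gamma$ as a graph with $d$ edges, whose vertices are the crossing points. Assume that $\Gamma$ is *uniform of type* $(2,2m,k)$: exactly $m\ge2$ pairwise transverse branches pass through each vertex, and each face is a disc with $k$ sides.

Euler's formula gives $1/m+2/k<1$, so there is a regular hyperbolic $k$-gon with angles $\alpha=\pi/m$. Give every face this shape. The angles at each vertex add up to $2\pi$, so we obtain a point $S$ of the Teichmüller space $T(X)$. It is the Grothendieck–Belyi point of the dessin of $\Gamma$ (see §2). Let $\beta$ be its Belyi map. For $Y\in T(X)$, let $\ell_\Gamma(Y)$ be the total length of the geodesic representative of $\Gamma$ on $Y$.

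**Theorem** (Girondo, González-Diez and Hidalgo [GGH, Theorem 4]). *The geodesic representative of $\Gamma$ on $S$ has underlying graph $\beta^{-1}([0,1])$. For every $Y\in T(X)$,*

$$
\ell_\Gamma(Y)\ \ge\ \ell_\Gamma(S)=2d\,\operatorname{arccosh}\frac{\cos(\pi/k)}{\sin(\pi/2m)},
$$

*with equality only when $Y=S$.*

**Earlier proofs.** The proof in [GGH] starts from Kerckhoff's theorem that $\ell_\Gamma$ has a unique minimum [K]. That theorem rests on properness of $\ell_\Gamma$, Thurston's earthquake theorem, and convexity of length along earthquakes. Wolpert's Weil–Petersson convexity [W] is an alternative route to it. The authors then pass to a regular cover and identify the fixed locus of its symmetry group with the one-point Teichmüller space of a triangle orbifold. One can instead use the symmetry to show that $S$ is a critical point, but the conclusion then still depends on a convexity theorem.

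Isoperimetric arguments give sharp bounds in special cases, such as filling pairs with one face [AH]. Every proof of the full theorem that I know uses convexity on Teichmüller space, although I have not been able to search the recent literature.

**What is new.** We replace minimization over Teichmüller space by taking the least of finitely many numbers. Ptolemy's identity and the inequality of arithmetic and geometric means (AM–GM) then give the bound and its equality case together. Neither existence nor uniqueness of a minimum is assumed. The proof uses no deformation theory, derivatives, convexity of length functions, or Teichmüller theory of orbifolds.

Besides plane hyperbolic geometry, we use two textbook facts (see [CB], [FM]). Write $S=\mathbb H/K$ with $K<\mathrm{PSL}_2(\mathbb R)$, and identify $\partial\mathbb H$ with $\mathbb{RP}^1$.

* **(F1)** A point $Y\in T(X)$ is determined by the conjugacy class of its holonomy $\rho:K\to\mathrm{PSL}_2(\mathbb R)$. The marking induces an orientation-preserving homeomorphism $h$ of $\partial\mathbb H$ with $h\circ\kappa=\rho(\kappa)\circ h$ for all $\kappa\in K$.
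* **(F2)** Distinct geodesics of $\mathbb H$ that cover closed geodesics of $S$ have no common endpoint.

**Borrowed ideas.** The use of the triangle group comes from [GGH]. The determinants below are Penner's $\lambda$-lengths [P]. Examining what happens when two extremal geodesics cross is a classical device, used for example by Thurston [T].

## 2. The tiling

The faces of $S$ lift to the tiling of $\mathbb H$ by regular $k$-gons, with $2m$ at each vertex. Call a directed edge of this tiling a *dart*. The group $G$ of orientation-preserving symmetries of the tiling is the triangle group $\Delta(2,2m,k)$. It acts simply transitively on darts, so $K$ has index $N=2d$ in $G$.

The map $\mathbb H/K\to\mathbb H/G\cong\widehat{\mathbb C}$ sends edge midpoints, vertices and face centres to $0$, $1$ and $\infty$. It is unramified elsewhere, and the preimage of $[0,1]$ is $\Gamma$. Thus it is the Belyi map $\beta$ of the dessin, and $S$ is the Grothendieck–Belyi point.

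Since the branches at a vertex cross pairwise, each enters and leaves by opposite edges. These meet at angle $m\alpha=\pi$, so $\Gamma$ is geodesic on $S$. An edge has length $s$ with $\cosh(s/2)=\cos(\pi/k)/\sin(\pi/2m)$, by the right triangle with acute angles $\pi/k$ and $\pi/2m$. This gives the stated value of $\ell_\Gamma(S)$.

It remains to prove the inequality and its equality case. The lifts of the components of $\Gamma$ will be called *lines*. A dart $x$ starts at its *origin* and points along a line towards its *end* $x^+\in\partial\mathbb H$. Let $Tx$ be the next dart along that line. The map $T$ commutes with $G$.

## 3. Comparing $Y$ with $S$

Fix $Y$, with $\rho$ and $h$ as in (F1). For each dart $x$ choose a nonzero vector $u(x)\in\mathbb R^2/\pm1$ representing $h(x^+)$, in such a way that $u(\kappa x)=\rho(\kappa)u(x)$ for $\kappa\in K$. This is possible because $K$ acts freely on darts. For darts with distinct ends, put

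$$
B_Y(x,y)=\prod_{g\in K\backslash G}\bigl|\det\bigl(u(gx),u(gy)\bigr)\bigr| .
$$

This function is well defined, positive, symmetric and $G$-invariant.

We have $u(Tx)=\lambda(x)u(x)$ for a positive $K$-invariant function $\lambda$. The cycles of $T$ on darts modulo $K$ are the components of $\Gamma$, each taken with both orientations. For a cycle of length $n$ we have $T^nx=\kappa x$, where $\kappa\in K$ represents the component and has attracting fixed point $x^+$. So $u(x)$ is an expanding eigenvector of $\rho(\kappa)$. The product of $\lambda$ over the cycle is its eigenvalue $e^{\ell/2}$, where $\ell$ is the length of the component on $Y$. As $g$ runs through $K\backslash G$, the dart $gx$ runs once through all darts modulo $K$. Hence

$$
B_Y(Tx,y)=e^{\ell_\Gamma(Y)}B_Y(x,y).
$$

Define $B_S$ in the same way, with $\rho$ the inclusion and $h$ the identity, and set $R=B_Y/B_S$. Then

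$$
R(Tx,y)=e^{\varepsilon}R(x,y),\qquad \varepsilon=\ell_\Gamma(Y)-\ell_\Gamma(S). \tag{1}
$$

Call a pair of darts *admissible* if their ends are distinct and their origins lie on a common tile. There are finitely many admissible pairs modulo $G$, so $R$ has a least value on them. Call an admissible pair *minimal* if it attains this value.

**Lemma 1.** *Let $x_1,x_2,x_3,x_4$ have their origins on one tile, and have distinct ends occurring in this order around the circle, in either direction. If $(x_1,x_3)$ and $(x_2,x_4)$ are minimal, then all six pairs are minimal, and $h$ preserves the cross-ratio of the four ends.*

*Proof.* Given four points in order on $\mathbb{RP}^1$, choose representing vectors and write $[ij]$ for their absolute determinants. Ptolemy's identity says

$$
\frac{[12][34]}{[13][24]}+\frac{[14][23]}{[13][24]}=1 .
$$

The first term is the cross-ratio. Let $p\in(0,1)$ be its value for the points $x_i^+$, and hence also for the points $gx_i^+$. Let $p_g\in(0,1)$ be its value for the points $h(gx_i^+)$, which are again in order. With $R_{ij}=R(x_i,x_j)$, minimality gives

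$$
\prod_{g\in K\backslash G}\frac{p_g}{p}=\frac{R_{12}R_{34}}{R_{13}R_{24}}\ge1,
\qquad
\prod_{g\in K\backslash G}\frac{1-p_g}{1-p}=\frac{R_{14}R_{23}}{R_{13}R_{24}}\ge1 . \tag{2}
$$

By AM–GM,

$$
1=p+(1-p)\le\Bigl(\prod_g p_g\Bigr)^{1/N}+\Bigl(\prod_g(1-p_g)\Bigr)^{1/N}
\le\frac1N\sum_g\bigl(p_g+(1-p_g)\bigr)=1 .
$$

Equality holds throughout, so $p_g=p$ for every $g$, including the identity. Both ratios in (2) therefore equal 1, which forces the other four pairs to be minimal. ∎

We will apply Lemma 1 to a minimal pair and a rotated copy of it. Call an admissible pair *outward* if neither dart is a side of any tile containing both origins. The origins $v,w$ are then distinct, and there are two kinds of outward pair.

* **Edge pairs:** $vw$ is an edge, and each dart makes an angle of at least $2\alpha$ with it.
* **Diagonal pairs:** $v,w$ are non-adjacent vertices of a unique tile $P$, and neither dart is a side of $P$. This requires $k\ge4$.

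**Lemma 2.** *Let $(x,y)$ be a minimal outward pair with origins $v,w$. For an edge pair, let $r$ be either rotation by $\pm\alpha$ about $v$. For a diagonal pair, let $r$ be either rotation by $\pm2\pi/k$ about the centre of $P$. Then $(x,rx)$ and $(rx,y)$ are minimal.*

*Proof.* Since $r\in G$, the pair $(rx,ry)$ is minimal. In both cases $v,rv,w,rw$ lie on one tile. By Lemma 1, it suffices to show that $x^+,rx^+,y^+,ry^+$ are distinct and in order.

A tile has area $A=(k-2)\pi-k\alpha$. Consider a triangle, possibly with ideal apex, whose base is an edge and whose base angles are at least $\alpha$. It is the intersection of its two angular sectors at the base, so by convexity of tiles *it contains a tile*.

*Edge pairs.* If $\angle wvy^+\ge\alpha$, then the triangle $vwy^+$ properly contains a tile. This is impossible, since its area is at most $\pi-3\alpha\le A$. So $\angle wvy^+<\alpha$. As $\angle wvx^+\ge2\alpha$, both arcs between $x^+$ and $y^+$ subtend more than $\alpha$ at $v$. This gives the required order.

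*Diagonal pairs.* The rays from the centre of $P$ through the midpoints of its sides cut $\mathbb H$ into $k$ sectors, one for each vertex. The ray from $v$ to $x^+$ leaves $P$ at once and never returns. Suppose it met a ray bounding the sector of $v$ at a point $z$, possibly ideal. Then $z$ and a side of $P$ at $v$ would span an isosceles triangle with base angles at least $\alpha$. This triangle would contain a tile, yet have area at most $\pi-2\alpha$, which is at most $A/2$ because $k\ge4$.

So $x^+$ lies in the open boundary arc of the sector of its origin. The same holds for $rx$, $y$ and $ry$. Their origins $v,rv,w,rw$ are distinct and in order around $P$, so their ends are distinct and in order too. ∎

## 4. Proof of the theorem

Assume $\varepsilon\le0$. We must show that $Y=S$. By (1),

$$
\text{if }(x,y)\text{ is minimal and }(Tx,y)\text{ is admissible, then }(Tx,y)\text{ is minimal and }\varepsilon=0. \tag{3}
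$$

**Step 1. Some edge pair is minimal.**

Start with any minimal pair. If it is not outward, one of its darts is a side of a tile containing both origins. Advance that dart by $T$. The pair remains admissible, hence minimal by (3). This process stops, because the origins stay a bounded distance apart while rays with distinct ends diverge. We reach a minimal outward pair $(x,y)$.

Suppose it is a diagonal pair in a tile $P$. By Lemma 2, $(x,rx)$ is minimal. Its origins are the endpoints of a side of $P$, and neither dart is a side of $P$. Let $Q$ be the other tile along that side. If neither dart is a side of $Q$, we have an edge pair.

The two darts cannot both be sides of $Q$. Otherwise $rx$ would be a side of both $Q$ and $rQ$, whereas $Q,P,rQ$ are consecutive among the $2m\ge4$ tiles around its origin.

In the remaining case, name the two darts $a,b$ so that $a$ is the side of $Q$. There are consecutive vertices $w,v,v'$ of $Q$ such that $a=\overrightarrow{vv'}$ and $b$ starts at $w$. Since $k\ge4$, the pair $(Ta,b)$ is a diagonal pair in $Q$, and it is minimal by (3). Apply Lemma 2 with the rotation of $Q$ taking $a$ to $\overrightarrow{wv}$. It shows that $(T\overrightarrow{wv},\,b)$ is minimal. Neither of these darts is a side of $P$ or $Q$, so this is an edge pair.

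**Step 2. We have $\varepsilon=0$, and every line is minimal.**

Let $(x,y)$ be a minimal edge pair. By Lemma 2, $(x,rx)$ is minimal. Its darts have the same origin, so $(Tx,rx)$ is admissible, and (3) gives $\varepsilon=0$. This proves the inequality in the theorem.

By (1) and (F2), $R$ now depends only on the ends of the two darts. Call the chord joining the ends of a minimal pair a *minimal chord*.

Lemma 2 lets us turn $x$ away from the edge in steps of $\alpha$, keeping a minimal edge pair, until it makes angle $\pi$ with the edge. Do the same with $y$. The two darts now point to the two ends of a line, so this line is a minimal chord. By $G$-invariance, every line is.

**Step 3. We have $Y=S$.**

For a tile $P$, let $V_P$ be the set of ends of the lines through its vertices. List these lines so that each one after the first crosses an earlier one, beginning with the sides of $P$ in order. We show by induction along the list that all chords between their ends are minimal.

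The first line is minimal by Step 2. Each later line $L$ has earlier ends on both sides of it. So every earlier end $\xi$ is an endpoint of a minimal chord crossing $L$. Since $L$ is minimal, Lemma 1 shows that the chords from $\xi$ to both ends of $L$ are minimal. This completes the induction.

By Lemma 1 again, $h$ preserves the cross-ratio of any four points of $V_P$. It therefore agrees on $V_P$ with some $M_P\in\mathrm{PSL}_2(\mathbb R)$. For adjacent tiles $P$ and $Q$, the sets $V_P$ and $V_Q$ share at least $2m\ge4$ points, so $M_P=M_Q$. Thus $h$ agrees with a single Möbius map $M$ on the ends of all lines.

This set of ends is $K$-invariant, so (F1) gives $\rho(\kappa)=M\kappa M^{-1}$ for every $\kappa\in K$. Hence $Y=S$ in $T(X)$. ∎

## References

[AH] T. Aougab and S. Huang, *Minimally intersecting filling pairs on surfaces*, Algebr. Geom. Topol. 15 (2015).

[CB] A. Casson and S. Bleiler, *Automorphisms of Surfaces after Nielsen and Thurston*, Cambridge University Press, 1988.

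[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GGH] E. Girondo, G. González-Diez and R. A. Hidalgo, *The minima of the geodesic length functions of uniform filling curves*, arXiv:2306.09543.

[K] S. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983).

[P] R. Penner, *The decorated Teichmüller space of punctured surfaces*, Comm. Math. Phys. 113 (1987).

[T] W. Thurston, *Minimal stretch maps between hyperbolic surfaces*, arXiv:math/9801039.

[W] S. Wolpert, *Geodesic length functions and the Nielsen problem*, J. Differential Geom. 25 (1987).
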